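\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\EM}{\mathcal{E}^{\mathrm{MLRP}}}
\newcommand{\mlr}{\ge_{\mathrm{MLR}}}
\newcommand{\edge}{\trianglerighteq}

\title{\textbf{On the First-Order Characterization\\ of Lehmann Monotonicity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng and Kim show that a continuous and differentiable information measure respects the Lehmann order exactly when it is unaffected by splitting signals and decreases, to first order, under reverse signal replacements. We give a short, self-contained proof. It joins two ranked experiments by averaging their probability-probability plots. A decomposition of the difference between ranked experiments signs the derivative along this path without computing it, and a slight mixing of the states removes both zero probabilities and tied likelihood ratios. The proof also shows that the first-order conditions are needed only at experiments with strictly ordered likelihood ratios.
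\end{abstract}

\section{Introduction}\label{sec:intro}

Models of information acquisition attach a number, such as a cost or a value, to each statistical experiment. If that number is to be read as an amount of information, it must not rise when the experiment gets worse.\footnote{We use ``increasing'' and ``decreasing'' to allow equality.} When states and actions are ordered, the usual meaning of ``worse'' is that of \citet{lehmann1988}. His order applies to experiments with the monotone likelihood ratio property (MLRP), and among these it compares more pairs than the order of \citet{blackwell1953}.

\citet[Theorem~2]{chengkim2026}, henceforth CK, reduce this requirement to a test on derivatives. Apart from invariance to splitting signals, one needs to check only \emph{reverse signal replacements}, which move probability to the next higher signal in low states or to the next lower signal in high states. The hard direction is sufficiency, which calls for a path between two ranked experiments inside the nonconvex MLRP set. CK build it from repeated chord replacements. Each is an induction over rotating chords, whose velocity they compute. Two further limiting arguments deal with tied likelihood ratios and with zero probabilities.

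In this paper, we prove the same theorem with a path given by one formula. Up to splitting signals, a positive MLRP experiment is a list of convex functions: the probability-probability (PP) plots of adjacent states. Such lists form a convex set, on which the Lehmann order is a pointwise comparison. We therefore move along a straight line in the plots.

For an example with three states, let $Q$ be uninformative and consider
\[
P=\begin{bmatrix}3/4&1/4\\ 1/2&1/2\\ 1/4&3/4\end{bmatrix},
\qquad
R=\begin{bmatrix}3/5&3/20&1/4\\ 1/2&1/8&3/8\\ 3/8&5/32&15/32\end{bmatrix}.
\]
The two plots of $P$ have kinks at $(3/4,1/2)$ and $(1/2,1/4)$, and both plots of $Q$ are the diagonal. Averaging moves the kinks to $(3/4,5/8)$ and $(1/2,3/8)$. The averaged plots are those of $R$, which is the midpoint of our path. The example also shows a difficulty. The first two signals of $R$ have the same likelihood ratio, $5/6$, between the first two states, and at such a tie the theorem does not assume all of the first-order inequalities.

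Two observations turn the path (Proposition~\ref{prop:path}) into a proof. First, whenever a positive experiment dominates another with the same number of signals, their difference is already a nonnegative combination of reverse signal replacements (Lemma~\ref{lem:cone}). So \emph{any} smooth path that descends in the order moves in the right directions, and no velocity has to be computed. Second, slightly mixing the \emph{states} with a Gaussian kernel preserves the order while removing both zeros and ties (Lemma~\ref{lem:mix}). This one device replaces both limiting arguments.

\paragraph{Related Literature}
The theorem and the strategy of following a path are due to CK, whose proof is the only one we know. All numbered references are to their November 2026 version. We keep their necessity argument. From their Lemma~OA.1.1 we take the recursion that rebuilds an experiment from its plots, and the common refinement of two experiments. They also track moving vertices through finitely many collisions. We reprove everything we use, and we dispense with their chord-replacement lemma (Lemma~B.3) and their two limiting lemmas (Lemmas~B.1 and~B.2). Their companion theorem on the Blackwell order already has a one-paragraph proof, and we do not revisit it. That proof runs through disclosed mixtures of the two experiments, which need not satisfy the MLRP; see \citet{wang2026} for other consequences of this failure.

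The definition of the Lehmann order by state-dependent garblings is from \citet{kim2023}, and its description by PP plots is from \citet{jewitt2007}. We derive the part of that description that we need (Lemma~\ref{lem:edge}). For the link between the likelihood ratio order and the curvature of such plots, see \citet{dumbgen2022}. Multiplying by a Gaussian kernel to make minors strictly positive is a classical device of total positivity \citep{whitney1952,karlin1968}. What we add is the interpolation of the plots, the decomposition, and the use of this device on a whole path of experiments.

\section{Preliminaries}\label{sec:prelim}

There are $n\ge2$ ordered states. An \emph{experiment} with $m\ge2$ ordered signals is a row-stochastic $n\times m$ matrix $P$, with rows $P_i$ and columns $P^j$. It is \emph{positive} if all its entries are. We write $\mathcal E_m$ for the set of these matrices and $\mathcal E=\bigcup_m\mathcal E_m$.

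\subsection{The Information Order}

For $x,y\in\R^n$, with entries of any sign, write
\[
y\mlr x\qquad\text{if}\qquad x_iy_{i'}\ge x_{i'}y_i\quad\text{for all }i<i'.
\]
For fixed $x$, the vectors $y\mlr x$ form a convex cone. When $x$ is positive, they are the vectors for which $y_i/x_i$ increases in $i$.

An experiment has the \emph{MLRP} if $P^{j'}\mlr P^j$ whenever $j<j'$. Such experiments form the closed sets $\EM_m\subseteq\mathcal E_m$, with union $\EM$. A positive experiment has the MLRP exactly when
\[
\rho_{ij}:=P_{i+1,j}/P_{ij}
\]
increases in $j$ for each $i<n$. We call it \emph{strict} if all these increases are strict.

\begin{definition}\label{def:lehmann}
For $P\in\EM_m$ and $Q\in\EM_{m'}$, the \textbf{Lehmann order} $P\succeq_LQ$ holds if there are row-stochastic $m\times m'$ matrices $M(1),\ldots,M(n)$ such that $Q_i=P_iM(i)$ for every $i$ and each partial sum $\sum_{s\le k}M(i)_{rs}$ increases in $i$.
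\end{definition}

\subsection{Information Measures}

An \emph{information measure} is a function $\I:\mathcal E\to\R$. It is \emph{continuous} if it is continuous on each $\mathcal E_m$. It is \emph{differentiable} if it is differentiable at every positive experiment, relative to the affine hull of $\mathcal E_m$. The gradient need not be continuous. The measure is \emph{Lehmann monotone} if $P\succeq_LQ$ implies $\I(P)\ge\I(Q)$.

A \emph{split} replaces a column $P^j$ by the adjacent columns $(1-\lambda)P^j$ and $\lambda P^j$, where $\lambda\in[0,1]$. Splits preserve the MLRP. We say that $\I$ is \emph{split invariant on $\EM$} if no split of an MLRP experiment changes its value.

\section{Lehmann Monotonicity}\label{sec:lehmann}

We first state the characterization and settle necessity. We then develop the three tools for sufficiency and combine them. The lemmas and the proposition are proved in the Appendix.

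\subsection{The Characterization}

Let $P^j_{\le\ell}$ and $P^j_{\ge\ell}$ be the column $P^j$ with its entries in states $i>\ell$ and $i<\ell$, respectively, set to zero. For $1\le j<m$ and $1\le\ell\le n$, the \emph{reverse signal-replacement directions} at $P$ are
\[
P^{j\to j+1}_{\le\ell}=[\,\cdots,\,-P^j_{\le\ell},\,P^j_{\le\ell},\,\cdots],
\qquad
P^{j+1\to j}_{\ge\ell}=[\,\cdots,\,P^{j+1}_{\ge\ell},\,-P^{j+1}_{\ge\ell},\,\cdots],
\]
where columns $j$ and $j+1$ are displayed and all others vanish.

Suppose that $P$ is positive and has the MLRP. The first direction is \emph{admissible} if $\ell=n$ or $\rho_{\ell j}<\rho_{\ell,j+1}$. The second is admissible if $\ell=1$ or $\rho_{\ell-1,j}<\rho_{\ell-1,j+1}$. At a strict experiment, all the directions are admissible.

\begin{lemma}\label{lem:small}
If $H$ is admissible at a positive $P\in\EM$, then $P+\epsilon H\in\EM$ and $P\succeq_LP+\epsilon H$ for all small $\epsilon>0$.
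\end{lemma}

\begin{definition}\label{def:foc}
A differentiable measure $\I$ is \textbf{decreasing in reverse signal replacement} if $\langle\nabla\I(P),H\rangle\le0$ for every positive $P\in\EM$ and every direction $H$ admissible at $P$.
\end{definition}

\begin{theorem}[CK, Theorem 2]\label{thm:main}
Let $\I:\mathcal E\to\R$ be continuous and differentiable. The following are equivalent:
\begin{enumerate}[(a)]
\item $\I$ is Lehmann monotone;
\item $\I$ is split invariant on $\EM$ and decreasing in reverse signal replacement.
\end{enumerate}
\end{theorem}

Suppose that (a) holds. An MLRP experiment and a split of it are obtained from each other as in Definition~\ref{def:lehmann}, with matrices that do not depend on the state. They therefore have the same value. Lemma~\ref{lem:small} gives $\I(P+\epsilon H)\le\I(P)$, and letting $\epsilon\downarrow0$ gives the first-order inequality. This proves (b). For the rest of the section, we assume (b).

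\subsection{Generating Lehmann Comparisons by Interpolation}

\subsubsection{Curves and PP Plots}

The \emph{cumulative points} of $P\in\EM_m$ are $F^j=P^1+\cdots+P^j$, running from $F^0=\mathbf 0$ to $F^m=\mathbf 1$. We write $G^k$ for those of $Q\in\EM_{m'}$. The \emph{curve} $\Gamma(P)\subseteq[0,1]^n$ is the polygonal line through $F^0,\ldots,F^m$.

A split inserts one more point of the curve, possibly a repeated one, into the list of cumulative points. If two experiments have the same curve, merging their lists gives an experiment obtained from each by splits. Hence, for $P,Q\in\EM$,\footnote{Deleting zero columns can leave the one-column matrix $\mathbf 1$. We count it as an MLRP experiment and give it the value of $[\mathbf 1,\mathbf 0]$, so that \eqref{eq:curve} still holds. A path of one-column experiments is constant, so this case needs no separate argument below.}
\begin{equation}\label{eq:curve}
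\Gamma(P)=\Gamma(Q)\quad\Longrightarrow\quad\I(P)=\I(Q).
\end{equation}

When $P$ is positive, its $i$-th \emph{PP plot}, for $i<n$, is the function $p_i$ that interpolates linearly between the values $p_i(F_i^j)=F^j_{i+1}$. Its slopes are the ratios $\rho_{ij}$, so it is a convex, strictly increasing bijection of $[0,1]$. The plots determine the curve:
\[
\Gamma(P)=\{z\in[0,1]^n: z_{i+1}=p_i(z_i)\text{ for all }i<n\}.
\]
We write $q_i$ for the plots of a positive $Q$.

We use the Lehmann order only through the following \emph{edge condition}, which also makes sense when some entries vanish. For $P,Q\in\EM$, write $P\edge Q$ if
\begin{equation}\label{eq:edge}
G^k-F^j\mlr P^j\qquad\text{for all }1\le j\le m\text{ and }0\le k\le m'.
\end{equation}

\begin{lemma}\label{lem:edge}
Let $P,Q\in\EM$.
\begin{enumerate}[(a)]
\item If $P\succeq_LQ$, then $P\edge Q$.
\item If both are positive, then $P\edge Q$ if and only if $p_i\le q_i$ for every $i<n$.
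\end{enumerate}
\end{lemma}

The edge condition leads directly to reverse signal replacements.

\begin{lemma}[Decomposition]\label{lem:cone}
Let $P,Q\in\EM_m$, with $P$ positive and $P\edge Q$. Then $Q-P$ is a nonnegative combination of the reverse signal-replacement directions at $P$.
\end{lemma}

In particular, for experiments with the same number of signals,
\begin{equation}\label{eq:grad}
P\text{ strict and }P\edge Q\quad\Longrightarrow\quad\langle\nabla\I(P),Q-P\rangle\le0.
\end{equation}

\subsubsection{Mixing the States}

To reach strict experiments, we multiply on the left by a matrix close to the identity. For $0<\delta<1$, let $W=W_\delta$ be the row-stochastic $n\times n$ matrix
\[
W_{ia}=\frac{\delta^{(i-a)^2}}{\sum_{b=1}^n\delta^{(i-b)^2}}.
\]
It tends to the identity as $\delta\downarrow0$.

\begin{lemma}[Mixing]\label{lem:mix}
Let $P,Q\in\EM$.
\begin{enumerate}[(a)]
\item $WP\in\EM$ and $\Gamma(WP)=W\,\Gamma(P)$. If $P\edge Q$, then $WP\edge WQ$.
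\item If $P$ has no zero column, then $WP$ is positive. If, in addition, no two adjacent columns of $P$ are proportional, then $WP$ is strict.
\end{enumerate}
\end{lemma}

\subsubsection{The Path}

Given positive $P,Q\in\EM$ and $t\in[0,1]$, define
\[
c_i^t=(1-t)p_i+tq_i,
\qquad
\Gamma_t=\{z\in[0,1]^n:z_{i+1}=c_i^t(z_i)\text{ for all }i<n\}.
\]
Then $\Gamma_0=\Gamma(P)$ and $\Gamma_1=\Gamma(Q)$. Taking the corners of $\Gamma_t$ as cumulative points gives an experiment, which varies smoothly except at finitely many times when corners meet or separate.

\begin{proposition}[Interpolation]\label{prop:path}
Let $P,Q\in\EM$ be positive, with $P\edge Q$. There are times $0=t_0<\cdots<t_K=1$ and smooth paths $\phi_r:[t_{r-1},t_r]\to\EM_{m_r}$, for $1\le r\le K$, such that:
\begin{enumerate}[(a)]
\item $\Gamma(\phi_r(t))=\Gamma_t$ for $t_{r-1}\le t\le t_r$;
\item for $t_{r-1}<t<t_r$, $\phi_r(t)$ is positive and no two of its adjacent columns are proportional;
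\item $\phi_r(t)\edge\phi_r(t')$ for $t_{r-1}<t<t'<t_r$.
\end{enumerate}
\end{proposition}

\subsubsection{From the Path to the Theorem}

We use the mixing matrix twice: on the endpoints to remove zeros, and on the path to remove ties.

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}]
Let $P\succeq_LQ$, so that $P\edge Q$ by Lemma~\ref{lem:edge}(a). Delete all zero columns. This preserves the MLRP, condition~\eqref{eq:edge}, and, by~\eqref{eq:curve}, the values of $\I$. Fix $\delta\in(0,1)$. By Lemma~\ref{lem:mix}, $WP$ and $WQ$ are positive MLRP experiments with $WP\edge WQ$. Let $\phi_1,\ldots,\phi_K$ be the paths that Proposition~\ref{prop:path} provides for this pair, and put $\psi_r=W\phi_r$.

For $t_{r-1}<t<t'<t_r$, Lemma~\ref{lem:mix} shows that $\psi_r(t)$ is strict and that $\psi_r(t)\edge\psi_r(t')$. The chain rule and~\eqref{eq:grad} give
\[
\frac{d}{dt}\I(\psi_r(t))
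=\lim_{t'\downarrow t}\frac{\langle\nabla\I(\psi_r(t)),\,\psi_r(t')-\psi_r(t)\rangle}{t'-t}\le0.
\]
By continuity and the mean value theorem, $\I(\psi_r(t_{r-1}))\ge\I(\psi_r(t_r))$.

The curve of $\psi_r(t)$ is $W\Gamma_t$. So, by~\eqref{eq:curve}, consecutive pieces have the same value at their common time, the first piece starts at the value $\I(W^2P)$, and the last ends at $\I(W^2Q)$. Therefore
\[
\I(W_\delta^2P)\ge\I(W_\delta^2Q).
\]
These two matrices have the dimensions of $P$ and $Q$ for every $\delta$. Letting $\delta\downarrow0$ gives $\I(P)\ge\I(Q)$.
\end{proof}

\begin{remark}
The argument uses differentiability and the first-order inequalities only at strict experiments, and continuity only on the sets $\EM_m$. Sufficiency therefore holds under these weaker assumptions.
\end{remark}

\begin{remark}
CK's local-generation result (their Proposition~1) also follows. For positive $P\succeq_LQ$, apply Proposition~\ref{prop:path} without mixing. At interior times, Lemma~\ref{lem:cone} places the forward difference quotients of $\phi_r$ in the cone generated by the reverse signal-replacement directions at $\phi_r(t)$. This cone is finitely generated, hence closed, so it contains $\phi_r'(t)$. Splits and their inverses link the pieces to each other and to $P$ and $Q$.
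\end{remark}

\section{Conclusion}\label{sec:conclusion}

The set of MLRP matrices is not convex, but the set of their PP plots is. In these coordinates the Lehmann theorem, like its Blackwell counterpart, is proved along a straight line. The line passes through experiments with more signals than its endpoints. Our proof therefore does not address CK's question about measures defined for a single, fixed number of signals.

\appendix
\part*{Appendix}
\numberwithin{equation}{section}

\section{Proofs for Section~\ref{sec:lehmann}}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Reversing the order of both states and signals exchanges the two kinds of direction, so we may take $H=P^{j\to j+1}_{\le\ell}$. For $i\le\ell$, let $M(i)$ send signal $j$ to $j+1$ with probability $\epsilon$ and otherwise leave the signal unchanged. For $i>\ell$, let $M(i)$ be the identity. These matrices produce $P+\epsilon H$. The only partial sum that depends on the state is $\sum_{s\le j}M(i)_{js}$, which rises from $1-\epsilon$ to $1$.

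It remains to check the MLRP. For $\epsilon<1$ the new experiment is positive, so we examine its ratios $\rho_{ik}$. For $i>\ell$, none changes. For $i<\ell$, only $\rho_{i,j+1}$ changes, and it becomes a weighted average of the old $\rho_{ij}$ and $\rho_{i,j+1}$. For $i=\ell<n$, the ratios $\rho_{\ell j}<\rho_{\ell,j+1}$ move toward each other, and they do not cross when $\epsilon$ is small. In each case the ratios still increase in the signal.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
\emph{(a).} Fix $j$ and $k$, and put $\mu_{ir}=\sum_{s\le k}M(i)_{rs}$. This number lies in $[0,1]$ and increases in $i$. Since $G_i^k=\sum_r\mu_{ir}P_{ir}$,
\begin{equation}\label{eq:terms}
G_i^k-F_i^j=\sum_{r>j}\mu_{ir}P_{ir}-\sum_{r\le j}(1-\mu_{ir})P_{ir}.
\end{equation}
For $i<i'$, the MLRP and the inequality $\mu_{ir}\le\mu_{i'r}$ give
\begin{align*}
P_{ij}\,\mu_{i'r}P_{i'r}&\ge P_{i'j}\,\mu_{ir}P_{ir}&&\text{if }r>j,\\
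P_{ij}\,(1-\mu_{i'r})P_{i'r}&\le P_{i'j}\,(1-\mu_{ir})P_{ir}&&\text{if }r\le j.
\end{align*}
Thus each term of~\eqref{eq:terms}, taken with its sign and viewed as a vector indexed by $i$, is $\mlr P^j$. So is their sum.

\emph{(b).} As $P^j$ is positive, \eqref{eq:edge} says that $(G_i^k-F_i^j)/P_{ij}$ increases in $i$. Equivalently,
\[
G^k_{i+1}\ge F^j_{i+1}+\rho_{ij}\,(G^k_i-F^j_i)\qquad\text{for all }i<n\text{ and all }j,k.
\]
The left side is $q_i(G_i^k)$. The right side is the $j$-th affine piece of $p_i$, extended to a line and evaluated at $G_i^k$. By convexity, its maximum over $j$ is $p_i(G_i^k)$. So \eqref{eq:edge} says that $q_i\ge p_i$ at every point $G_i^k$. Between consecutive such points $q_i$ is affine and $p_i$ is convex, so this is equivalent to $q_i\ge p_i$ everywhere.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cone}]
Fix $1\le j<m$ and let $v=G^j-F^j$. Condition~\eqref{eq:edge} gives both
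\[
v\mlr P^j\qquad\text{and}\qquad v=(G^j-F^{j+1})+P^{j+1}\mlr P^{j+1}.
\]
Hence $a_i=\max\{-v_i,0\}/P_{ij}$ decreases in $i$, and $b_i=\max\{v_i,0\}/P_{i,j+1}$ increases in $i$. With $a_{n+1}=b_0=0$,
\[
v=\sum_{\ell=1}^n(a_\ell-a_{\ell+1})\bigl(-P^j_{\le\ell}\bigr)+\sum_{\ell=1}^n(b_\ell-b_{\ell-1})\,P^{j+1}_{\ge\ell},
\]
and all the coefficients are nonnegative. The directions $P^{j\to j+1}_{\le\ell}$ and $P^{j+1\to j}_{\ge\ell}$ move the $j$-th cumulative point by $-P^j_{\le\ell}$ and $P^{j+1}_{\ge\ell}$, respectively, and fix all other cumulative points. Combining them with these coefficients therefore moves $F^j$ to $G^j$. Summing over $j$ yields $Q-P$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
For $i<i'$ and $a<a'$, we have $W_{ia}W_{i'a'}/(W_{ia'}W_{i'a})=\delta^{-2(i'-i)(a'-a)}>1$. So every $2\times2$ minor of $W$ is positive. Expanding the products gives the Cauchy--Binet identity
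\[
(Wx)_i(Wy)_{i'}-(Wx)_{i'}(Wy)_i
=\sum_{a<a'}(W_{ia}W_{i'a'}-W_{ia'}W_{i'a})\,(x_ay_{a'}-x_{a'}y_a).
\]
Thus $y\mlr x$ implies $Wy\mlr Wx$. If $x$ and $y$ are also linearly independent, some term of the sum is positive, so all the resulting inequalities are strict.

The columns and cumulative points of the experiment $WP$ are $WP^j$ and $WF^j$, and likewise for $WQ$. Applying the implication to the MLRP and to~\eqref{eq:edge} proves (a). Part (b) follows from the positivity of $W$ and the strict form of the implication.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:path}]
Each $c_i^t$ is a convex, piecewise affine, strictly increasing bijection of $[0,1]$. Hence a point of $\Gamma_t$ is determined by any one of its coordinates, and all coordinates increase strictly together along $\Gamma_t$. By Lemma~\ref{lem:edge}(b), $c_i^t$ increases in $t$.

\medskip\noindent\emph{Step 1: the experiments.}
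Let $B_i\subset(0,1)$ be the finite set of points at which $p_i$ or $q_i$ has a kink. For $b\in B_i$, let $z^{i,b}(t)$ be the point of $\Gamma_t$ whose $i$-th coordinate is $b$, and call these points the \emph{corners}. List the distinct points among $\mathbf 0$, the corners, and $\mathbf 1$ in increasing order. Let $R(t)$ be the positive experiment that has them as cumulative points.

Between consecutive listed points, all the equations defining $\Gamma_t$ are affine. So $R(t)$ has curve $\Gamma_t$ and plots $c_i^t$. It has the MLRP because the plots are convex, and Lemma~\ref{lem:edge}(b) gives $R(t)\edge R(t')$ for $t<t'$. If $0<t<1$, the slope of $c_i^t$ jumps at every $b\in B_i$, since the kinks of two convex functions cannot cancel. The two columns of $R(t)$ that meet at a corner are then not proportional.

\medskip\noindent\emph{Step 2: the times.}
Two corners with the same index $i$ never change order. For $i<k$, the corner $z^{i,b}(t)$ lies below, at, or above $z^{k,b'}(t)$ according as its $k$-th coordinate,
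\[
c^t_{k-1}\circ\cdots\circ c_i^t(b),
\]
is less than, equal to, or greater than $b'$. This coordinate increases in $t$, so each of the three cases occupies an interval of times. Let $t_0<\cdots<t_K$ consist of $0$, $1$, and the endpoints of these finitely many intervals. On each $J=(t_{r-1},t_r)$, the order of the corners, including all coincidences, is constant. In particular, $R(t)$ has a constant number $m_r$ of columns there.

\medskip\noindent\emph{Step 3: smoothness.}
Fix a corner $z(t)$ and $k<n$. For $t\in J$, the position of $z_k(t)$ relative to the points of $B_k$ does not change. So $z_k(t)$ stays in one closed interval on which $p_k$ and $q_k$ are both affine, and
\[
z_{k+1}(t)=\alpha_k(t)\,z_k(t)+\beta_k(t),
\]
where $\alpha_k,\beta_k$ are affine in $t$ and $\alpha_k>0$ on $[0,1]$. One coordinate of $z(t)$ is constant. Solving upward and downward from it expresses every coordinate as a rational function of $t$ with no pole in $[0,1]$. Since $c_k^t(x)$ is continuous in $(t,x)$, these formulas give the corner at the endpoints of $J$ as well.

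The restriction of $R$ to $J$ thus extends to a smooth path $\phi_r$ on $[t_{r-1},t_r]$. At either endpoint, $\phi_r(t)$ differs from $R(t)$ only by zero columns, which arise where corners meet. Step~1 now gives $\phi_r(t)\in\EM_{m_r}$ and properties (a)--(c).
\end{proof}

\end{document}
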